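\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, a4wide, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{{\rm ex}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}

\title{On the relative Tur\'an number of linear cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho(\Delta,F)$ be the largest proportion of edges that can always be kept in an $F$-free subgraph of an $r$-uniform hypergraph with maximum degree at most $\Delta$. We study this function when $F=C_\ell^{(r)}$ is a linear cycle, a problem of Nie, Spiro and Verstra\"ete for $\ell=3$ and of Spiro and Verstra\"ete in general. We prove that $\rho(\Delta,C_\ell^{(r)})=\Delta^{-1+\Theta(1/(r\ell))}$ for all $r,\ell\ge3$, with absolute implied constants. For the triangle, whose exponent was known only for $r=3$, we show that $\rho(\Delta,C_3^{(r)})=\Delta^{-\beta_r+o(1)}$ with $\beta_4=4/7$, $\beta_5=8/13$ and $\beta_6=2/3$. We also determine the exponent of the generalized $4$-cycle, which Spiro and Verstra\"ete left open. The proofs combine the codegree regularization of Mubayi and Yepremyan with a product construction for hosts.
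\end{abstract}

\section{Introduction}

For $r$-uniform hypergraphs ($r$-graphs) $G$ and $F$, the \emph{relative Tur\'an number} $\ex(G,F)$ is the largest size of an $F$-free subgraph of the \emph{host} $G$. The classical Tur\'an problem concerns complete hosts. Here we ask how small $\ex(G,F)$ can be when only the maximum degree of $G$ is known. Put
$$\rho(\Delta,F)=\inf\left\{\frac{\ex(G,F)}{e(G)}:\ e(G)>0,\ G\text{ has maximum degree at most }\Delta\right\}.$$
For graphs this problem was studied by Foucaud, Krivelevich and Perarnau~\cite{FKP} and by Perarnau and Reed~\cite{PR}, who showed that for many $F$ the clique is essentially the worst host. Spiro and Verstra\"ete~\cite{SV1} showed that for hypergraphs it need not be.

The \emph{expansion} $F^{(r)}$ of a graph $F$ is the $r$-graph formed by giving each edge $r-2$ new vertices of its own. The linear (or loose) cycle $C_\ell^{(r)}$ is the expansion of $C_\ell$. The \emph{generalized $4$-cycle} $Q^{(r)}$ has the four edges $Y\cup\{x\}$, $Y\cup\{x'\}$, $Y'\cup\{x\}$, $Y'\cup\{x'\}$, where $Y,Y'$ are disjoint $(r-1)$-sets and $x,x'$ are two further vertices. The following bounds are due to Nie, Spiro and Verstra\"ete and to Spiro and Verstra\"ete.

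\begin{theorem}[\cite{NSV,SV2}]\label{thm:old} Let $r,\ell\ge3$.
\begin{itemize}
\item[(i)] $\Delta^{-(r-2)/(r-1)-o(1)}\le\rho(\Delta,C_3^{(r)})=O(\Delta^{-1/2})$.
\item[(ii)] $\rho(\Delta,C_\ell^{(3)})\ge\Delta^{-1+1/\ell-o(1)}$, and if $\ell$ is even then $\rho(\Delta,C_\ell^{(3)})\le\Delta^{-1+1/(\ell-1)+o(1)}$.
\item[(iii)] $\rho(\Delta,Q^{(3)})\ge\Delta^{-3/5-o(1)}$.
\end{itemize}
\end{theorem}

The two bounds in (i) agree only for $r=3$, and no host matching (iii) was found. It is remarked in~\cite{SV2} that the proof of (ii) extends to larger $r$, but that the gap between the bounds then widens considerably. As far as we know, the best hosts for $r\ge4$ have come from the random $r$-graph $G_{n,p}^{(r)}$. For even $\ell$, the theorem of Mubayi and Yepremyan~\cite{MY} gives $\rho(\Delta,C_\ell^{(r)})\le\Delta^{-1+1/\ell+o(1)}$. For the triangle, a theorem of Nie~\cite{Nie} gives $\rho(\Delta,C_3^{(r)})\le\Delta^{-(2r-4)/(3r-5)+o(1)}$. Both exponents stay bounded away from $-1$ as $r$ grows.

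We show that the true exponent does tend to $-1$, and we find the rate. We also find the exact exponent of the triangle in the first three open uniformities, and that of $Q^{(r)}$ in every uniformity. Our starting point is the main idea of~\cite{MY}. After regularization, each pair of parts of the host has a single codegree, and the larger that codegree is, the sparser the corresponding $2$-shadow must be. In~\cite{MY} this trade-off is used to build cycles. We use it both to build them and to destroy them. The method is outlined at the start of Section~\ref{sec:proof}.

\section{Notation}

The parameters $r$ and $\ell$ are fixed, and $o(1)$ terms tend to zero as the maximum degree grows. Logarithms are natural unless a base is shown. The vertices of degree two in a linear cycle are its \emph{joints}. If $H$ is $r$-partite with parts $V_1,\dots,V_r$ and $I\subseteq[r]$, then $\partial_IH$ is the set of intersections of edges with $\bigcup_{i\in I}V_i$. We write small index sets as strings, so $145=\{1,4,5\}$. The number of edges containing a set $\sigma$ is $d_H(\sigma)$, and $\Delta_j(H)$ is its maximum over $j$-sets.

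For $\gamma>0$, we call $F$
$$\gamma\text{-\emph{avoidable} if }\ \rho(\Delta,F)\ge\Delta^{-\frac{\gamma}{1+\gamma}-o(1)},\qquad \gamma\text{-\emph{unavoidable} if }\ \rho(\Delta,F)\le\Delta^{-\frac{\gamma}{1+\gamma}+o(1)}.$$
When $\Delta=K^{1+\gamma}$, both statements compare $\rho(\Delta,F)$ with $K^{-\gamma}$.

\section{Main results}

For $r,\ell\ge3$ let
$$g(r,\ell)=\begin{cases}\max\{1,(\ell-3)/2\}\lfloor r/3\rfloor,&\text{if $\ell$ is odd},\\ \max\{(\ell-2)\lfloor r/3\rfloor,\ (\ell-1)\lfloor r/4\rfloor\},&\text{if $\ell$ is even}.\end{cases}$$

\begin{theorem}\label{thm:cycles}
For all $r,\ell\ge3$, the cycle $C_\ell^{(r)}$ is $(\ell-1)\lfloor r/2\rfloor$-avoidable and $g(r,\ell)$-unavoidable. In particular,
$$\Delta^{-1+\frac{2}{r\ell}-o(1)}\le\rho(\Delta,C_\ell^{(r)})\le\Delta^{-1+\frac{25}{r\ell}+o(1)}.$$
\end{theorem}

\begin{theorem}\label{thm:triangle}
We have
$$\rho(\Delta,C_3^{(r)})=\begin{cases}\Delta^{-4/7+o(1)},&\text{if }r=4,\\ \Delta^{-8/13+o(1)},&\text{if }r=5,\\ \Delta^{-2/3+o(1)},&\text{if }r=6.\end{cases}$$
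For every $r\ge7$, we have $\Delta^{-1+\frac3{2r}-o(1)}\le\rho(\Delta,C_3^{(r)})\le\Delta^{-1+\frac3{r+3}+o(1)}$.
\end{theorem}

The upper bound for $r=4$ also follows from~\cite{Nie}. All the other bounds in Theorem~\ref{thm:triangle} improve on those quoted in the introduction.

\begin{theorem}\label{thm:Q}
For every $r\ge3$, we have $\rho(\Delta,Q^{(r)})=\Delta^{-1/2+o(1)}$.
\end{theorem}

The dependence on $r$ comes from the fact that unavoidability is additive.

\begin{theorem}\label{thm:product}
Let $F$ be a graph with at least two edges, and let $r_1,r_2\ge3$. If $F^{(r_i)}$ is $\gamma_i$-unavoidable for $i=1,2$, then $F^{(r_1+r_2)}$ is $(\gamma_1+\gamma_2)$-unavoidable, and $F^{(r_1+1)}$ is $\gamma_1$-unavoidable.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:cycles} and~\ref{thm:triangle}]
The lower bounds on $\rho$ are Propositions~\ref{prop:cycles} and~\ref{prop:triangle}. For the upper bounds we need hosts of small uniformity, which we take from Theorem~\ref{thm:known} below.

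The complete $3$-graph shows that $C_3^{(3)}$ is $1$-unavoidable. Next let $\ell=2m+1\ge5$. The triples $(x,y,x+y)$ on three copies of $\mathbb Z_n$ form an $n$-regular linear host with $n^2$ edges, so $C_\ell^{(3)}$ is $(m-1)$-unavoidable. Now let $\ell$ be even. By Theorem~\ref{thm:old}(ii), $C_\ell^{(3)}$ is $(\ell-2)$-unavoidable. The random host in Theorem~\ref{thm:known}(iii) has maximum degree $n^{1+1/(\ell-1)+o(1)}$, and a cycle-free subgraph keeps at most an $n^{-1+o(1)}$ proportion of its edges. So $C_\ell^{(4)}$ is $(\ell-1)$-unavoidable.

Repeated use of Theorem~\ref{thm:product} now shows that $C_\ell^{(r)}$ is $g(r,\ell)$-unavoidable. The display in Theorem~\ref{thm:cycles} follows from $g(r,\ell)\ge r\ell/25$ and $1+(\ell-1)\lfloor r/2\rfloor\le r\ell/2$.

By Theorem~\ref{thm:hosts}, $C_3^{(4)}$ is $\frac43$-unavoidable and $C_3^{(5)}$ is $\frac85$-unavoidable. Every $r\ge6$ is a sum of threes and fours, so $C_3^{(r)}$ is $\frac r3$-unavoidable for $r\ge6$ by Theorem~\ref{thm:product}.
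\end{proof}

\section{Tools}

We need Chernoff's inequality, the $3$-uniform case of the container theorem~\cite{BMS,ST}, Behrend's construction and three known Tur\'an bounds.

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
Let $X$ be a sum of independent indicator variables. If $\E X\le M$ then $\Prob[X\ge8M]\le e^{-8M}$. Also $\Prob[|X-\E X|\ge\E X/2]\le2e^{-\E X/12}$.
\end{lemma}

\begin{theorem}[\cite{MS}, Theorem 4.2]\label{thm:containers}
There is a constant $\eps_0>0$ with the following property. Let $0<\tau<1/2$, and let $S$ be a $3$-graph with $N$ vertices and average degree $d>0$ such that
$$\frac{\Delta_2(S)}{d\tau}+\frac{\Delta_3(S)}{d\tau^2}\le\eps_0.$$
Then there is a family of at most $\exp(\tau N\log(1/\tau)/\eps_0)$ vertex sets, each spanning at most $(1-\eps_0)e(S)$ edges, such that every independent set of $S$ lies in one of them.
\end{theorem}

\begin{lemma}[\cite{Beh,EFR}]\label{lem:behrend}
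For every $s$ there is a constant $c$ such that for each integer $t\ge1$ some $A\subseteq[t]$ with $|A|\ge te^{-c\sqrt{\log t}}$ has the following property. If $a,b\in[s]$ and $d,d',d''\in A$ satisfy $ad+bd'=(a+b)d''$, then $d=d'=d''$.
\end{lemma}

\begin{theorem}\label{thm:known}\leavevmode
\begin{itemize}
\item[(i)] \cite{FF} A $C_3^{(3)}$-free $3$-graph on $n$ vertices has $O(n^2)$ edges.
\item[(ii)] \cite{CGJ} For $m\ge2$, a $C_{2m+1}^{(3)}$-free linear $3$-graph on $n$ vertices has $O(n^{1+1/m})$ edges.
\item[(iii)] \cite{MY} For even $\ell\ge4$ there is $p=n^{-2+1/(\ell-1)+o(1)}$ such that, with probability tending to one, $\ex(G_{n,p}^{(4)},C_\ell^{(4)})\le pn^{3+o(1)}$.
\end{itemize}
\end{theorem}

The next lemma is the regularization procedure of~\cite{MY}, applied to sets of all sizes.

\begin{lemma}\label{lem:reg}
Let $G$ be a nonempty $r$-graph with maximum degree at most $\Delta$, where $\Delta$ is large. There are $L=(\log\Delta)^{O(1)}$, an $r$-partite subgraph $H$ with $e(H)\ge e(G)/L$, and numbers $1\le D_I\le\Delta$ such that
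$$D_I/L\le d_H(\sigma)\le D_I\qquad\text{for all }\emptyset\ne I\subseteq[r]\text{ and }\sigma\in\partial_IH.$$
If $G$ is $r$-partite, then $H$ may be given the same parts.
\end{lemma}

\begin{proof}
Let $G_1$ be $G$ if it is $r$-partite. Otherwise a random partition gives an $r$-partite $G_1\subseteq G$ with $e(G_1)\ge r^{-r}e(G)$. Classify each edge by the integers $s_I=\lfloor\log_2d_{G_1}(\sigma_I)\rfloor$, where $\sigma_I$ is its restriction to the parts in $I$. There are at most $L_0=(1+\log_2\Delta)^{2^r}$ classes. Let $G_2$ be the largest, and put $D_I=\min\{\Delta,2^{s_I+1}\}$. Then
$$|\partial_IG_2|\le2e(G_1)/D_I\le2L_0e(G_2)/D_I.$$
As long as some $\sigma\in\partial_IG_2$ has positive degree below $D_I/(2^{r+2}L_0)$, delete the edges containing it. At most $e(G_2)/2$ edges are lost, and the remaining edges form $H$.
\end{proof}

\section{Proof}\label{sec:proof}

Suppose that the host has been regularized. If two parts have large codegree, then their $2$-shadow has small degree, and it is cheap to reduce that shadow to a matching. No linear cycle then has a joint in either part. If the codegree is small, then few cycles can be closed through that pair of parts, and random deletion removes them. Both operations appear in~\cite{SV2}. We apply them simultaneously to many pairs of parts, so that their costs add in the exponent. For triangles we also use random colourings based on Behrend's construction, as in~\cite{NSV}, but on chosen subsets of the parts and at several scales.

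The product construction shows that costs really can add. It joins many copies of two hosts so that a cycle-free subgraph must be cycle-free in every copy of each. There are too few ways to arrange this for the choices on the two sides to be coordinated. Uniformity five needs a separate host, in which three of the parts are more tightly linked than the rest. We analyse it by the scheme of~\cite{MY}: regularize, find cycles in suitable shadows, extend them using the codegrees, and apply the container theorem.

\subsection{Products of hosts}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
For the last assertion, add a new vertex of degree one to each edge of a host.

For the first, put $r=r_1+r_2$ and $\gamma=\gamma_1+\gamma_2$, fix a small $\eps>0$, and let $K$ be large. Set $q_i=K^{-\gamma_i+\eps}$. Take an $r_i$-graph $G_i$ with maximum degree at most $K^{1+\gamma_i}$ and $\ex(G_i,F^{(r_i)})\le q_ie(G_i)$. Let
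$$\Lambda=2+\log\frac1{q_1q_2},\qquad N_1=\left\lceil\frac{\Lambda e(G_2)}{q_1}\right\rceil,\qquad N_2=\left\lceil\frac{\Lambda e(G_1)}{q_2}\right\rceil,\qquad M=q_1q_2N_1N_2\ge4.$$
Take $N_1$ copies of $G_1$ and $N_2$ copies of $G_2$, all disjoint. For each pair consisting of a copy of $G_1$ and a copy of $G_2$, independently choose a uniformly random edge from each copy and form their union. These unions are the $N_1N_2$ edges of an $r$-graph $G$.

Let $G'\subseteq G$ be $F^{(r)}$-free. Its projection to any one copy of $G_1$ is $F^{(r_1)}$-free. Indeed, different edges of $G$ meeting that copy use different copies of $G_2$, so any $F^{(r_1)}$ in the projection extends to an $F^{(r)}$ in $G'$. The same holds for each copy of $G_2$.

The number of $F^{(r_i)}$-free subgraphs of $G_i$ is at most $\exp(q_ie(G_i)(1+\log(1/q_i)))$. Also $N_iq_ie(G_i)\le M/\Lambda$ for $i=1,2$. So there are at most $e^M$ ways to choose such a subgraph in every copy. For a fixed choice, the number of edges of $G$ with both halves in the chosen subgraphs is a sum of independent indicators with mean at most $M$. By Lemma~\ref{lem:chernoff}, we have $\ex(G,F^{(r)})\le8M$ with probability at least $1-e^{-7M}$.

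Given an edge of $G$, each of its vertices lies in at most $B=2\Lambda K^{1+\gamma}$ other edges in expectation. Delete every edge containing a vertex of degree more than $1+4rB$. By Markov's inequality each edge is deleted with probability at most $1/4$, so with probability at least $1/2$ at least half of the edges remain. We obtain a host of maximum degree at most $K^{1+\gamma+\eps}$ in which an $F^{(r)}$-free subgraph has at most a $16K^{-\gamma+2\eps}$ proportion of the edges. Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Hosts for the triangle}

Let $k$ be a large integer. In this subsection $x\lesssim y$ means $x\le(\log k)^{O(1)}y$, and $x\approx y$ means $x\lesssim y\lesssim x$.

For $r=4$, let $\K$ be the complete $4$-partite $4$-graph with parts of size $k^4$. For $r=5$, take five parts of size $k^8$, and split each of $V_1,V_2,V_3$ into $k^2$ numbered blocks of size $k^6$. The edges of $\K$ are then the transversal $5$-sets whose first three vertices lie in blocks with the same number. Put
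$$(\nu,\mu,\kappa)=(4,7,16)\ \text{ if }r=4,\qquad(\nu,\mu,\kappa)=(8,13,36)\ \text{ if }r=5.$$
Thus $\K$ has parts of size $k^\nu$, has $k^\kappa$ edges, and is regular of degree $k^{\kappa-\nu}$.

\begin{theorem}\label{thm:hosts}
Let $r\in\{4,5\}$ and $\eps>0$. For large $k$ there is a subgraph $G\subseteq\K$ with maximum degree at most $2k^\mu$ and $\ex(G,C_3^{(r)})\le16k^{-\nu+2\eps}e(G)$, where $e(G)>0$. Hence $\rho(\Delta,C_3^{(r)})\le\Delta^{-\nu/\mu+o(1)}$.
\end{theorem}

\begin{proof}
We first find a well-distributed family of triangles in every dense subgraph of $\K$. We then construct containers and take $G$ at random.

\medskip
{\bf Part 1. Balanced supersaturation}

Let $h_0(I)=\log_k|\partial_I\K|$. For $r=4$ this is $4|I|$. For $r=5$ it is $2+6|I\cap123|+8|I\cap45|$ if $I$ meets $123$, and $8|I|$ otherwise.

A \emph{profile} is a nondecreasing submodular function $h$ on the subsets of $[r]$ such that $h(\emptyset)=0$ and $\delta=h_0-h$ is nondecreasing. In particular $\delta\ge0$. Moreover,
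\begin{equation}\label{eq:super}
\delta(I)+\delta(J)\le\delta(I\cup J)+\delta(I\cap J)
\end{equation}
holds for all $I,J$ if $r=4$, and whenever $I\cap J$ meets $123$ if $r=5$. Say that $I$ \emph{determines} an index $l\notin I$ if $h(I\cup\{l\})=h(I)$. By submodularity, every superset of $I$ avoiding $l$ then determines $l$.

\begin{claim}\label{claim:triple}
If $h$ is a profile with $\delta([r])<\nu$, then some triple $T\subseteq[r]$ satisfies the following for every labelling $T=\{a,b,c\}$.
\begin{itemize}
\item[(P1)] $h(ab)+h(ac)-h(T)<\mu$. We call $a$ the centre of this inequality.
\item[(P2)] $h(ab)+h(ac)+h(bc)-h(T)<2\mu$.
\item[(P3)] No pair in $T$ determines the third element of $T$, and no index outside $T$ is determined by two different pairs in $T$.
\end{itemize}
\end{claim}

\begin{proof}
Let $r=4$. No set determines an index, since that would force $\delta([4])\ge4$. Choose a triple $T$ minimizing $\delta(T)$. For any pair $P\subset T$, apply~\eqref{eq:super} to the two triples containing $P$. This gives $2\delta(T)<4+\delta(P)$, so $\delta(T)-\delta(P)<2$. The left sides of (P1) and (P2) are therefore less than $6$ and $14$, as required.

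Now let $r=5$, so that $\delta([5])<8$.

\emph{Case 1: no index is determined by the other four.} Every triple satisfies (P3). Suppose that every triple fails (P1) or (P2).

For $T=123$, the left sides of (P1) and (P2) are $8+\delta(T)-\delta(ab)-\delta(ac)$ and $22+\delta(T)-\delta(ab)-\delta(ac)-\delta(bc)$. Whichever fails, there are two pairs $P,P'\subset123$ with
\begin{equation}\label{eq:123}
\delta(123)\ge4+\delta(P)+\delta(P').
\end{equation}
For $T=145$ the constants $8$ and $22$ become $8$ and $24$. Hence $\delta(145)-\delta(14)\ge2$ or $\delta(145)-\delta(15)\ge2$, and by symmetry we may assume the former. By~\eqref{eq:super},
\begin{equation}\label{eq:last}
\delta([5])\ge\delta(1234)+2.
\end{equation}
Together with~\eqref{eq:123}, this gives $\delta(1234)-\delta(123)<2$. By~\eqref{eq:super} again, $\delta(ij4)-\delta(ij)<2$ for every pair $ij\subset123$.

It follows that $T=ij4$ satisfies (P2), whose constant is $24$, and (P1) with centre $i$ or $j$, whose constant is $8$. So it fails (P1) with centre $4$, whose constant is $10$. Thus $\delta(ij4)\ge3$, and $\delta(ij)>1$ for every $ij\subset123$. Now~\eqref{eq:123} gives $\delta(123)>6$, and~\eqref{eq:last} gives $\delta([5])>8$, a contradiction.

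\emph{Case 2: some index is determined by the other four.} This index cannot be $4$ or $5$, as then $\delta([5])\ge8$. So we may assume it is $1$, and then $\delta(2345)<2$. Consequently $245$ and $345$ satisfy (P1) and (P2), and no subset of $2345$ determines an index in $2345$. Also $45$ does not determine $1$, since that would give $\delta(145)\ge8$. Hence $245$ or $345$ satisfies (P3), unless each of $24,25,34,35$ determines $1$.

In this remaining case we take $T=145$. By submodularity,
$$h(1)\le h(124)+h(135)-h([5])=h(24)+h(35)-h([5])<32-28=4.$$
So $h(14),h(15)<12$, while $h(145)\ge h(45)>14$. These bounds imply (P1) and (P2). If $14$ determined an index $l\in235$, choose $i\in\{2,3\}\setminus\{l\}$. Then $i4$ determines $1$ and hence $l$, which we have excluded. In the same way $15$ determines no index, and we have seen that $45$ determines none. So (P3) holds.
\end{proof}

The profiles with $\delta([r])\le\nu-\eps$ form a compact set. The conclusion of Claim~\ref{claim:triple} says that one of finitely many systems of strict linear inequalities holds. So there is $\eta=\eta(\eps)>0$ such that for every such profile one of these systems holds with a margin of $\eta$ in each inequality.

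Let $G_0\subseteq\K$ have at least $k^{\kappa-\nu+2\eps}$ edges. Apply Lemma~\ref{lem:reg} with $\Delta=k^\kappa$ to obtain $H$ and the numbers $D_I$, and write $N=e(H)$. Let $h(I)$ be the entropy, to base $k$, of the restriction of a uniformly random edge of $H$ to the parts in $I$.

Entropy is nondecreasing and submodular. For $I\subseteq J$, each member of $\partial_I\K$ lies in exactly $k^{h_0(J)-h_0(I)}$ members of $\partial_J\K$, so $\delta$ is nondecreasing. Thus $h$ is a profile, and $\delta([r])=\kappa-\log_kN\le\nu-\eps$. Writing $P_I=k^{h(I)}$, regularity gives
$$|\partial_IH|\approx P_I\qquad\text{and}\qquad d_H(\sigma)\approx N/P_I\quad\text{for all }\sigma\in\partial_IH.$$
Take $T=\{a,b,c\}$ satisfying (P1)--(P3) with margin $\eta$.

For $xyz\in\partial_TH$, choose edges $e_1\supseteq xy$, $e_2\supseteq xz$ and $e_3\supseteq yz$ of $H$ independently and uniformly. They form a linear triangle with joints $x,y,z$ unless $z\in e_1$, $y\in e_2$, $x\in e_3$, or two of them meet in a part outside $T$. If $h(P\cup\{l\})-h(P)\ge\eta$, then any vertex of $V_l$ lies in a proportion $\lesssim k^{-\eta}$ of the edges through any member of $\partial_PH$. So by (P3) each of the bad events has probability $o(1)$.

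Let $S$ be the $3$-graph on vertex set $E(H)$ formed by all triangles obtained in this way. Then
$$e(S)\approx Z:=\frac{P_TN^3}{P_{ab}P_{ac}P_{bc}}.$$
Given $e_1$, there are $\lesssim P_T/P_{ab}$ choices for $z$. Given $e_1$ and $e_2$, the joints are fixed and there are $\lesssim N/P_{bc}$ choices for $e_3$. The other roles are symmetric. Using (P1) for the second bound below and (P2) for the third, we obtain
\begin{equation}\label{eq:balanced}
\Delta_1(S)\lesssim\frac ZN,\qquad\Delta_2(S)\lesssim\frac Z{N^2}\,k^{\mu-\eta},\qquad\Delta_3(S)=1\le\frac Z{N^3}\,k^{2\mu-\eta}.
\end{equation}

\medskip
{\bf Part 2. Containers}

Put $\tau=k^\mu/N<1/2$. The average degree of $S$ is $d\approx Z/N$, so by~\eqref{eq:balanced} the sum in Theorem~\ref{thm:containers} is $\lesssim k^{-\eta}$. That theorem gives $\exp(O(k^\mu\log k))$ subsets of $E(H)$. Each omits at least $\eps_0e(S)/\Delta_1(S)\approx e(G_0)$ edges. Add $E(G_0)\setminus E(H)$ to each subset. Every triangle-free subgraph of $G_0$ lies in one of the resulting containers, and each container has at most $(1-(\log k)^{-O(1)})e(G_0)$ edges.

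Start with $\K$, and repeat this step on every container that still has at least $k^{\kappa-\nu+2\eps}$ edges. The process ends after $(\log k)^{O(1)}$ rounds. So the triangle-free subgraphs of $\K$ are covered by $\exp(k^\mu(\log k)^{O(1)})$ containers, each with fewer than $k^{\kappa-\nu+2\eps}$ edges.

Form $G$ by keeping each edge of $\K$ independently with probability $k^{\mu+\nu-\kappa}$. By Lemma~\ref{lem:chernoff} and a union bound, with probability tending to one $G$ has at least $k^{\mu+\nu}/2$ edges, has maximum degree at most $2k^\mu$, and has at most $8k^{\mu+2\eps}$ edges in each container. This proves the theorem.
\end{proof}

\subsection{Lower bounds}

Fix $\gamma>0$, let $G$ have maximum degree at most $\Delta=K^{1+\gamma}$, and take $H$, $L$ and $D_I$ from Lemma~\ref{lem:reg}. To prove that $F$ is $\gamma$-avoidable, it suffices to show that $\ex(H,F)\ge K^{-\gamma-o(1)}e(H)$. Define \emph{weights} $w_{ij}\ge0$ by
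$$D_{ij}=\Delta K^{-w_{ij}}.$$
Since every pair in $\partial_{ij}H$ has degree at least $D_{ij}/L$, the graph $\partial_{ij}H$ has maximum degree at most $LK^{w_{ij}}$.

A \emph{plan} consists of a family of disjoint pairs in $[r]$ and, when $\ell=3$, at most two \emph{layers}. A layer is a pair $(S,\theta)$ with $S\subseteq[r]$, $|S|\ge3$ and $0<\theta\le1$. The \emph{cost} of the plan is the sum of $w_{ij}$ over its pairs and of $(|S|-2)\theta$ over its layers. An index is \emph{free} if it lies in none of the pairs. The plan is \emph{valid} if every cyclic sequence $i_1,\dots,i_\ell$ of free indices with consecutive terms distinct satisfies
\begin{equation}\label{eq:valid}
\max_a w_{i_ai_{a+1}}+\Theta\ge\ell-1,
\end{equation}
where $\Theta$ is the sum of $\theta$ over the layers $(S,\theta)$ with $S\supseteq\{i_1,\dots,i_\ell\}$.

\begin{lemma}\label{lem:plan}
If some valid plan has cost at most $\gamma$, then $\ex(H,C_\ell^{(r)})\ge K^{-\gamma-o(1)}e(H)$.
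\end{lemma}

\begin{proof}
We subject the edges of $H$ to several independent random tests.

For each pair $ij$ of the plan, select the edges of $\partial_{ij}H$ independently with probability $\pi=1/(4LK^{w_{ij}})$. An edge of $H$ passes if its pair in $\partial_{ij}H$ is selected and meets no other selected pair. This has probability at least $\pi/2$. The edges of a linear cycle contain distinct pairs of $\partial_{ij}H$, so they all pass with probability at most $K^{-\ell w_{ij}}$. Two passing edges that meet in $V_i\cup V_j$ share two vertices. Hence no passing cycle has a joint in $V_i\cup V_j$.

For each layer $(S,\theta)$, identify $S$ with $[s]$. Let $t=\lceil K^\theta\rceil$, take $A\subseteq[t]$ from Lemma~\ref{lem:behrend}, and choose a prime $p$ with $st<p\le2st$. Colour the vertices of the parts in $S$ independently and uniformly with elements of $\mathbb Z_p$. An edge passes if its colours are $(u+jd)_{j\in[s]}$ for some $u\in\mathbb Z_p$ and $d\in A$. This has probability $|A|p^{1-s}\ge K^{-(s-2)\theta-o(1)}$.

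Any two terms of such a progression determine it. So, given the colours of the joints of a linear triangle, its three edges pass independently, each with probability at most $p^{2-s}$. Suppose further that the joints lie in parts $i<j<l$ of $S$. If all three edges pass, then their common differences satisfy
$$(j-i)d+(l-j)d'\equiv(l-i)d''\pmod p.$$
Both sides lie in $[st]$, so they are equal, and $d=d'=d''$. The colours of the joints then come from a single progression, which has probability at most $1/p$. Thus a triangle passes with probability at most $K^{-3(s-2)\theta}$, and at most $K^{-3(s-2)\theta-\theta}$ if its joints all lie in parts of $S$.

Finally, fix $\eps>0$, and let each edge pass a last test independently with probability $K^{c-\gamma-\eps}$, where $c$ is the cost of the plan. The expected number of edges passing all the tests is at least $K^{-\gamma-\eps-o(1)}e(H)$.

Consider cycles whose joints lie in the free parts $i_1,\dots,i_\ell$ in this order, and let $w$ be the maximum in~\eqref{eq:valid}. Choose their edges in cyclic order, ending with an edge whose two joints attain $w$. This shows that there are at most $e(H)\Delta^{\ell-2}\cdot\Delta K^{-w}$ such cycles. Each passes all the tests with probability at most $K^{-\ell(\gamma+\eps)-\Theta}$. By~\eqref{eq:valid}, the expected number that pass is at most
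$$e(H)K^{(1+\gamma)(\ell-1)-w-\ell(\gamma+\eps)-\Theta}\le e(H)K^{-\gamma-\ell\eps}.$$
There are at most $r^\ell$ sequences of parts. Deleting one edge from each passing cycle therefore leaves $K^{-\gamma-\eps-o(1)}e(H)$ edges in expectation, and $\eps$ was arbitrary.
\end{proof}

\begin{proposition}\label{prop:cycles}
For all $r,\ell\ge3$, the cycle $C_\ell^{(r)}$ is $(\ell-1)\lfloor r/2\rfloor$-avoidable.
\end{proposition}

\begin{proof}
A maximal family of disjoint pairs of weight less than $\ell-1$ is a valid plan, and its cost is at most $(\ell-1)\lfloor r/2\rfloor$.
\end{proof}

The joints of a triangle lie in three different parts. This gives one more way to destroy triangles.

\begin{lemma}\label{lem:star}
Suppose that for some $c\in[r]$ there is a set $J$ of $r-2$ other indices with $w_{cj}\le\gamma$ for all $j\in J$. Then $\ex(H,C_3^{(r)})\ge K^{-\gamma-o(1)}e(H)$.
\end{lemma}

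\begin{proof}
Select the vertices of $V_c$ independently with probability $\pi=1/(2rLK^\gamma)$. Keep an edge if its vertex in $V_c$ is selected and, for each $j\in J$, its vertex in $V_j$ has no other selected neighbour in $\partial_{cj}H$. Each edge is kept with probability at least $\pi/2$. Two kept edges that meet in $V_j$, with $j\in J$, also meet in $V_c$. So only two parts can contain joints, and no triangle remains.
\end{proof}

\begin{proposition}\label{prop:triangle}
The triangle $C_3^{(r)}$ is $\frac43$-avoidable for $r=4$, $\frac85$-avoidable for $r=5$, $2$-avoidable for $r=6$, and $\frac{2r-3}3$-avoidable for every $r\ge3$.
\end{proposition}

\begin{proof}
Call a triple of indices \emph{settled} by a plan if it contains an index that is not free or if it satisfies~\eqref{eq:valid}. A triple containing a pair of weight at least $2$ is always settled. We use two observations.
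\begin{itemize}
\item[(a)] A triple $S$ can be settled at cost at most $1$. Use a pair in $S$ of weight at most $1$ if there is one, and the layer $(S,1)$ otherwise.
\item[(b)] All triples in a $4$-set $S$ can be settled at cost at most $4/3$. Use a pair in $S$ of weight at most $4/3$ if there is one, and the layer $(S,2/3)$ otherwise.
\end{itemize}
The case $r=4$ follows from (b) and Lemma~\ref{lem:plan}.

Let $r=5$ and $\gamma=8/5$, and let $\Gamma$ be the graph of pairs of weight at most $8/5$. By Lemma~\ref{lem:star} we may assume that $\Gamma$ has maximum degree at most $2$. Then it has at most one triangle. If it has none, the layer $([5],2/5)$ is a valid plan of cost $6/5$. Otherwise let $123$ be the triangle. If $w_{12}\le6/5$, use the pair $12$ and the layer $(345,2/5)$. This is valid because $w_{34}>8/5$. If $w_{12}>6/5$, use the layers $([5],2/5)$ and $(123,2/5)$. Both plans cost at most $8/5$.

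Let $r=6$ and $\gamma=2$, and let $\Gamma$ be the graph of pairs of weight less than $2$. Only the triangles of $\Gamma$ need to be settled. By Lemma~\ref{lem:star} we may assume that $\Gamma$ has maximum degree at most $3$, so two triangles that share a vertex share an edge. If the triangles are pairwise disjoint, there are at most two, and we apply (a) to each.

Otherwise we may assume that $123$ and $124$ are triangles. A triangle containing $1$ or $2$ lies in $1234$. Any other triangle would contain $3$ or $4$, and would meet $123$ or $124$ in a single vertex. So all triangles lie in $1234$, and we apply (b).

For general $r$, repeatedly choose a pair of free indices of weight at most $4/3$, as long as such a pair exists and at least four indices are free. Suppose that $s$ free indices remain. The cost so far is at most $\frac23(r-s)$. If $s=2$ the plan is valid. If $s=3$, apply (a). If $s\ge4$, add the layer consisting of all free indices with $\theta=2/3$, at cost $\frac23(s-2)$. In each case the total cost is at most $(2r-3)/3$.
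\end{proof}

The last proof uses the random colouring method of~\cite{FKP,PR}, with colours assigned to $(r-1)$-sets on one side.

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
For the upper bound, replace each vertex on one side of $K_{\Delta,\Delta}$ by an $(r-1)$-set. A $Q^{(r)}$-free subgraph of this host corresponds to a $C_4$-free graph, so it has $O(\Delta^{3/2})$ of the $\Delta^2$ edges.

For the lower bound take $H$ from Lemma~\ref{lem:reg}, and write $d_i=D_{[r]\setminus\{i\}}$. Starting from one edge, choose its vertex in $V_i$ afresh and then its vertex in $V_j$. This produces at least $d_id_j/L^2$ distinct edges. Since $r\ge3$ they share a vertex, so $d_id_j\le L^2\Delta$ for $i\ne j$. We may therefore assume that $d_i\le L\sqrt\Delta$ for all $i<r$.

Take a projective plane of order $q$, where $3\sqrt\Delta\le q\le6\sqrt\Delta$. Independently assign a random point to each set in $\partial_{[r-1]}H$ and a random line to each vertex of $V_r$. Select the edge $Y\cup\{v\}$, where $v\in V_r$, if the point of $Y$ lies on the line of $v$ and an independent coin of probability $1/(rL)$ succeeds. The incidence has probability between $1/(2q)$ and $1/q$. Discard a selected edge $Y\cup\{v\}$ if
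\begin{itemize}
\item[(i)] $H$ has another edge $Y'\cup\{v\}$ such that $Y'$ and $Y$ have the same point, or
\item[(ii)] $H$ has another edge $Y\cup\{v'\}$ such that $v'$ and $v$ have the same line, or
\item[(iii)] another selected edge differs from it only in a part $V_i$ with $i<r$.
\end{itemize}
Given that the edge is selected, these events have probability at most $1/9$, $1/9$ and $1/3$. So at least $\Delta^{-1/2-o(1)}e(H)$ edges remain in expectation.

In a copy of $Q^{(r)}$ in $H$, the vertices $x$ and $x'$ lie in the same part. Among the remaining edges this part must be $V_r$, by (iii). By (i) and (ii) we would then have two distinct points lying on two distinct lines, which is impossible.
\end{proof}

\section{Concluding remarks}

The order $1/r$ in Theorem~\ref{thm:cycles} is not special to cycles. Let $F$ be a graph on $r_0$ vertices that contains a cycle $C_\ell$. Then $\rho(\Delta,F^{(r)})\ge\rho(\Delta,C_\ell^{(r)})$. On the other hand $F^{(r_0)}$ is $r_0$-partite, so by a theorem of Erd\H{o}s~\cite{Erd} its Tur\'an number is $O(n^{r_0-c})$ for some $c>0$. Complete hosts therefore show that $F^{(r_0)}$ is $\gamma$-unavoidable for some $\gamma>0$. By Theorem~\ref{thm:product} and Proposition~\ref{prop:cycles},
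$$\rho(\Delta,F^{(r)})=\Delta^{-1+\Theta_F(1/r)}\qquad\text{for all }r\ge r_0.$$

We have not determined the exact exponent of $C_\ell^{(r)}$ when $\ell\ge4$, or when $\ell=3$ and $r\ge7$. For even $\ell$, the ratio of the two parameters in Theorem~\ref{thm:cycles} tends to $3/2$ as $r$ and $\ell$ grow. For the triangle, the exponents for $r=3,4,6$ all equal $r/(r+3)$. The exponent for $r=5$ is smaller than $5/8$, and $5$ is the only $r\ge3$ that is not a sum of threes and fours. This suggests that products of the hosts of uniformity three and four may be optimal in every other case.

\begin{problem}
Is $\rho(\Delta,C_3^{(r)})=\Delta^{-r/(r+3)+o(1)}$ for every $r\ge7$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015).
\bibitem{Beh} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. USA} 32 (1946).
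\bibitem{CGJ} C. Collier-Cartaino, N. Graber and T. Jiang, Linear Tur\'an numbers of $r$-uniform linear cycles and related Ramsey numbers, arXiv:1404.5015.
\bibitem{Erd} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964).
\bibitem{EFR} P. Erd\H{o}s, P. Frankl and V. R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, \emph{Graphs Combin.} 2 (1986).
\bibitem{FKP} F. Foucaud, M. Krivelevich and G. Perarnau, Large subgraphs without short cycles, \emph{SIAM J. Discrete Math.} 29 (2015).
\bibitem{FF} P. Frankl and Z. F\"uredi, Exact solution of some Tur\'an-type problems, \emph{J. Combin. Theory Ser. A} 45 (1987).
\bibitem{MS} R. Morris and D. Saxton, The number of $C_{2\ell}$-free graphs, \emph{Adv. Math.} 298 (2016).
\bibitem{MY} D. Mubayi and L. Yepremyan, On the random Tur\'an number of linear cycles, arXiv:2304.15003.
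\bibitem{Nie} J. Nie, Random Tur\'an theorem for expansions of spanning subgraphs of tight trees, preprint (2023).
\bibitem{NSV} J. Nie, S. Spiro and J. Verstra\"ete, Triangle-free subgraphs of hypergraphs, \emph{Graphs Combin.} 37 (2021).
\bibitem{PR} G. Perarnau and B. Reed, Existence of spanning $\mathcal F$-free subgraphs with large minimum degree, \emph{Combin. Probab. Comput.} 26 (2017).
\bibitem{ST} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015).
\bibitem{SV1} S. Spiro and J. Verstra\"ete, Relative Tur\'an problems for uniform hypergraphs, \emph{SIAM J. Discrete Math.} 35 (2021).
\bibitem{SV2} S. Spiro and J. Verstra\"ete, Relative Tur\'an numbers for hypergraph cycles, arXiv:2012.11061.
\end{thebibliography}

\end{document}
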